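\documentclass{amsart}
\usepackage{amssymb,hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{theorem}{section}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\idp}{\mathfrak{p}}
\newcommand{\disc}{\mathfrak{d}}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Disc}{Disc}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\rk}{rk}
\renewcommand{\labelenumi}{(\roman{enumi})}

\begin{document}

\title[$\ell$-torsion in $\ell$-extensions]{$\ell$-torsion in class groups of $\ell$-extensions by a dimension count}
\author{Claude}
\date{Autonomous unpublished manuscript}

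\begin{abstract}
Kl\"uners and Wang proved the $\ell$-torsion conjecture for extensions of number fields whose Galois group is an $\ell$-group. We give a short proof which replaces genus theory and the induction along a tower of fields by one dimension count, and which yields a stronger bound. The only lemma that we need also gives the discriminant multiplicity conjecture for nilpotent groups, and hence Malle's upper bound for these groups.
\end{abstract}

\maketitle

\section{Introduction}

Throughout this note $\ell$ is a prime number, $F$ is a number field of degree $d$, and $E/F$ is an extension of degree $n>1$. We write $D=\Disc(E/F)$ for the absolute norm of the relative discriminant $\disc(E/F)$, and we put $h_\ell(E):=|\Cl_E[\ell]|=\ell^{\rk_\ell(\Cl_E)}$.

\begin{conjecture}[$\ell$-torsion conjecture, see \cite{BruSil,Duk}]\label{conj}
For every $\eps>0$ we have $h_\ell(E)=O_{\eps,F,n,\ell}(D^\eps)$.
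\end{conjecture}

By $\Gal(E/F)\leq S_n$ we mean the group of the Galois closure $\hat E/F$, acting on the $n$ embeddings of $E$ into $\hat E$ over $F$. If it is an $\ell$-group, we call $E/F$ an \emph{$\ell$-extension}. Such an extension need not be normal. Let $\omega(m)$ be the number of primes dividing $m$, and fix a constant $C$ such that
\begin{equation}\label{eq:omega}
\omega(m)\leq C\frac{\log m}{\log\log m}\quad\text{for all }m>2.
\end{equation}
By \cite[Th\'eor\`eme 11]{Rob} the value $C=1.3841$ is admissible. Our aim is a simple proof of the main result of Kl\"uners and Wang.

\begin{theorem}[{\cite[Theorems 1.5 and 2.7]{KW}}]\label{thm:KW}
Conjecture \ref{conj} is true for $\ell$-extensions. More precisely, let $E/F$ be an $\ell$-extension of degree $n=\ell^r$.
\begin{enumerate}
\item If $D>2$, then
\[\rk_\ell(\Cl_E)\leq n\rk_\ell(\Cl_F)+nr\cdot Cd\,\frac{\log D}{\log\log D},\]
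that is, $h_\ell(E)\leq h_\ell(F)^n\cdot D^{Cndr\log\ell/\log\log D}$.
\item If $D=1$ and no infinite place ramifies, then $\rk_\ell(\Cl_E)\leq n\rk_\ell(\Cl_F)$, that is, $h_\ell(E)\leq h_\ell(F)^n$.
\end{enumerate}
\end{theorem}

The condition on the infinite places in (ii) is automatic for odd $\ell$. It is not stated in \cite{KW}, but Remark \ref{rem:example} shows that it cannot be omitted for $\ell=2$.

We deduce the theorem from an inequality of Riemann--Hurwitz type. Places may be finite or infinite, and ``unramified'' refers to all of them. The inertia group of an infinite place is its decomposition group, which has order at most $2$.

\begin{definition}
For a place $v$ of $F$ let $I\leq\Gal(E/F)\leq S_n$ be an inertia group above $v$. We put
\[\ind(v):=n-\text{the number of orbits of }I.\]
\end{definition}

This number does not depend on the choice of $I$. It is at most $n-1$, and it is $0$ if $v$ is unramified in $E/F$.

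\begin{theorem}\label{thm:rank}
For every $\ell$-extension $E/F$ of degree $n$ we have
\[\rk_\ell(\Cl_E)-1\leq n\bigl(\rk_\ell(\Cl_F)-1\bigr)+\sum_v\ind(v).\]
\end{theorem}

Both theorems are proved in Section \ref{sec:torsion}. We write down a space of functions of dimension $\rk_\ell(\Cl_E)+n$ and observe that $n\rk_\ell(\Cl_F)+\sum_v\ind(v)$ linear conditions force such a function to be constant. Besides the basic properties of inertia groups we use two standard facts, both of which are also used in \cite{KW}:
\begin{itemize}
\item[(a)] The maximal unramified elementary abelian $\ell$-extension of a number field $K$ has Galois group $\Cl_K/\Cl_K^\ell$.
\item[(b)] Every maximal subgroup of a finite $\ell$-group is normal of index $\ell$.
\end{itemize}

Let us compare this with earlier work. The proof in \cite{KW} follows Cornell \cite{Cor} and Rosen \cite{Ros}. It first treats cyclic extensions of degree $\ell$, using Jordan blocks and a case analysis of a genus field. It then builds a tower of such extensions, applies induction, and estimates the number of ramified places in each layer. Gras \cite{Gras} also argues along a tower, with ambiguous classes and units in the cyclic step. None of these steps is needed here.

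The closest work to ours is that of Liu \cite{Liu}. For Galois $\ell$-extensions, and under hypotheses on the base field which hold for $\Q$, she obtains rank bounds by applying the Kurosh subgroup theorem to a free pro-$\ell$ product of local groups. For tame Galois extensions of $\Q$ her bound \cite[Theorem 1.3]{Liu} is the narrow form of Theorem \ref{thm:rank}, see Remark \ref{rem:narrow}. Koymans and Pagano \cite{KP1} had found it before for a family of multiquadratic fields. For unramified extensions Theorem \ref{thm:rank} is Schreier's inequality, which is a familiar tool for class field towers, see e.g.\ \cite{HM}.

Thus the shape of the bound is known, and our count may be viewed as a linear substitute for the theorems of Schreier and Kurosh. Lemma \ref{lem:gen} is the usual argument behind Burnside's basis theorem, as used over $\Q$ in \cite{KP2}. Extending characters of a subgroup to functions on the whole group is an explicit form of Shapiro's lemma, and such functions also occur in \cite{KP1}. What we add is the observation that counting them proves the theorem directly. No free products, cohomology or structure theory of local Galois groups are required, and arbitrary base fields, non-normal extensions and wild primes need no separate treatment.

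In \cite{KW} the torsion bound is then applied to count nilpotent extensions. In Sections \ref{sec:mult} and \ref{sec:Malle} we recover these results, \cite[Theorems 1.6 and 1.7]{KW}, from Lemma \ref{lem:gen}. We do not revisit the general equivalences between conjectures proved in \cite{KW}, which are independent of Theorem \ref{thm:KW}.

\section{The $\ell$-torsion conjecture for $\ell$-extensions}\label{sec:torsion}

We first choose generators for the group of a Galois $\ell$-extension.

\begin{lemma}\label{lem:gen}
Let $N/F$ be a finite Galois extension whose group $\Gamma$ is an $\ell$-group, and put $\rho:=\rk_\ell(\Cl_F)$. Choose one inertia group $I_v\leq\Gamma$ above each place $v$ of $F$. Then $\Gamma$ is generated by the groups $I_v$ and $\rho$ further elements $\sigma_1,\ldots,\sigma_\rho$.
\end{lemma}

\begin{proof}
Let $L/F$ be the maximal unramified elementary abelian subextension of $N/F$. By (a) there are $\sigma_1,\ldots,\sigma_\rho\in\Gamma$ whose restrictions generate $\Gal(L/F)$. Suppose that a maximal subgroup of $\Gamma$ contains all $I_v$ and all $\sigma_j$. By (b) it is normal of index $\ell$, so it contains every inertia group and its fixed field lies in $L$. But $F$ is the only subextension of $L/F$ fixed by all $\sigma_j$, a contradiction.
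\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rank}]
Let $M$ be the maximal unramified elementary abelian $\ell$-extension of $E$, and let $N$ be its Galois closure over $F$. Put $\Gamma:=\Gal(N/F)$ and $H:=\Gal(N/E)$. The field $N$ is the compositum of the abelian $\ell$-extensions $g(M)\hat E$ of $\hat E$, where $g\in\Gamma$. Hence $\Gamma$ is an $\ell$-group, and we can choose $I_v$ and $\sigma_1,\ldots,\sigma_\rho$ as in Lemma \ref{lem:gen}.

Let $W$ be the space of homomorphisms $H\to\F_\ell$ which vanish on all inertia groups of $N/E$. By (a) it has dimension $s:=\rk_\ell(\Cl_E)$. Let $V$ be the $\F_\ell$-vector space of functions $f\colon\Gamma\to\F_\ell$ for which there is a $\chi\in W$, necessarily unique, with
\begin{equation}\label{eq:V}
f(gh)=f(g)+\chi(h)\quad\text{for all }g\in\Gamma,\ h\in H.
\end{equation}
We call $f$ invariant under $\gamma\in\Gamma$ if $f(\gamma g)=f(g)$ for all $g\in\Gamma$.

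Let $I$ be either the trivial group or one of the $I_v$, and let $g_1,\ldots,g_m$ represent the double cosets $I\backslash\Gamma/H$. The $I$-invariant elements of $V$ are the functions
\[f(ug_ih)=c_i+\chi(h)\qquad(u\in I,\ h\in H)\]
with $c_1,\ldots,c_m\in\F_\ell$ and $\chi\in W$. Every choice of the $c_i$ and $\chi$ gives a well-defined function. Indeed, if $ug_ih=u'g_ih'$, then $h'h^{-1}$ lies in $H\cap g_i^{-1}Ig_i$, which is trivial or an inertia group of $N/E$, and so $\chi(h)=\chi(h')$. The $I$-invariant subspace therefore has dimension $s+m$.

For $I=1$ this says that $\dim V=s+n$. For $I=I_v$ we have $m=n-\ind(v)$, because $\Gamma/H$ is the set of embeddings of $E$ over $F$. So invariance under $I_v$ defines a subspace of codimension $\ind(v)$. Invariance under $\sigma_j$ defines a subspace of codimension at most $n$, since by \eqref{eq:V} the difference $f(\sigma_jg)-f(g)$ depends only on the coset $gH$.

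A function lying in all these subspaces is invariant under $\Gamma$, hence constant. Comparing codimensions gives
\[s+n-1\leq n\rho+\sum_v\ind(v).\qedhere\]
\end{proof}

It remains to express the bound in terms of the discriminant.

\begin{proof}[Proof of Theorem \ref{thm:KW}]
Part (ii) is immediate from Theorem \ref{thm:rank}, since every $\ind(v)$ is $0$. In general, at most $d\,\omega(D)$ finite places ramify, and each has $\ind(v)\leq n-1$. Put $\delta:=n/2$ for $\ell=2$ and $\delta:=0$ for odd $\ell$. There are at most $d$ infinite places, and each has $\ind(v)\leq\delta$, because its inertia group is an $\ell$-group of order at most $2$. Thus
\begin{equation}\label{eq:D}
\rk_\ell(\Cl_E)\leq n\rk_\ell(\Cl_F)+d\bigl((n-1)\omega(D)+\delta\bigr).
\end{equation}
We have $n-1+\delta\leq nr$, since $\delta\leq 1$ for $r=1$ and $\delta\leq n$ for $r\geq2$. For $D>2$ the last term of \eqref{eq:D} is therefore at most $nrd\,\omega(D)$, and (i) follows from \eqref{eq:omega}. The exponent of $D$ in (i) tends to $0$ as $D\to\infty$, and \eqref{eq:D} bounds $h_\ell(E)$ when $D$ is bounded. This proves Conjecture \ref{conj} for all $\ell$-extensions.
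\end{proof}

\begin{remark}
Since $n-1+\delta<3n/2$, the factor $r$ in (i) can be replaced by $\min(r,3/2)$. Moreover, if $t$ places ramify in $E/F$, then Theorem \ref{thm:rank} gives
\[\rk_\ell(\Cl_E)\leq n\rk_\ell(\Cl_F)+(n-1)(t-1).\]
The corresponding term in \cite[Lemma 2.5]{KW} is $rnt$. The case $n=\ell$ implies the cyclic bound \cite[Theorem 2.1]{KW}, and hence also its iterated form \cite[Theorem 2.4]{KW}.
\end{remark}

\begin{remark}\label{rem:narrow}
If the infinite places are ignored throughout, then (a) holds for the narrow class group, and the same proof gives
\[\rk_\ell(\Cl^+_E)-1\leq n\bigl(\rk_\ell(\Cl^+_F)-1\bigr)+\sum_{v\text{ finite}}\ind(v).\]
In particular, (ii) holds for narrow class groups whenever $D=1$. For a multiquadratic extension of $\Q$ of degree $2^r$ with odd discriminant and $t$ ramified primes we get $\rk_2(\Cl_E^+)\leq t2^{r-1}-2^r+1$. This is the bound of \cite[Theorem 1.1]{KP1}, which is attained for every $r$ by \cite{KP2}.
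\end{remark}

\begin{remark}\label{rem:example}
For ordinary class groups, $D=1$ alone does not imply the conclusion of (ii). Take $F=\Q(\sqrt2,\sqrt7)$ and $E=F(\sqrt{-1})=F(\sqrt{-7})$. Then $D=1$, as the discriminants $-4$ and $-7$ are coprime. The field $\Q(\sqrt7)$ has class number $1$, and only its unique prime above $2$ can ramify in $F$. So $\rk_2(\Cl_F)=0$ by Theorem \ref{thm:rank}. On the other hand, $K=\Q(\sqrt{-14})\subseteq E$ has a cyclic class group of order $4$, while $\Gal(E/K)$ has exponent $2$. The compositum of $E$ with the Hilbert class field of $K$ is therefore a non-trivial unramified abelian $2$-extension of $E$, and $\rk_2(\Cl_E)\geq1$.
\end{remark}

\section{Discriminant Multiplicity for Nilpotent Groups}\label{sec:mult}

For a transitive group $G\leq S_n$ let $a_D$ be the number of extensions $E/F$ in a fixed algebraic closure with $\Gal(E/F)=G$ and $\Disc(E/F)=D$. We bound $a_D$ by counting homomorphisms through their restrictions to inertia groups, in the spirit of Alberts \cite{Alb}. The absolute Galois group of a field $K$ is denoted by $G_K$, and all homomorphisms are continuous.

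\begin{theorem}\label{thm:mult}
If $G$ is nilpotent, then $a_D=O_{F,n}(|G|^{d\omega(D)})$. In particular, $a_D=O_{\eps,F,n}(D^\eps)$ for every $\eps>0$.
\end{theorem}

\begin{proof}
Each field counted by $a_D$ is the fixed field of the preimage of the stabilizer of $1$ under a homomorphism $G_F\to G$ which is unramified at all prime ideals not dividing $D$. The abstract group $G$ is the product of its Sylow subgroups. So it is enough to show that there are $O_{F,P}(|P|^{d\omega(D)})$ such homomorphisms into a given finite $\ell$-group $P$.

Take any finite set of them. They factor through $\Gamma=\Gal(N/F)$, where $N$ is the compositum of the fixed fields of their kernels, and $\Gamma$ is an $\ell$-group. By Lemma \ref{lem:gen} each of them is determined by its values on $\sigma_1,\ldots,\sigma_\rho$ and its restrictions to the $I_v$. For $v\nmid\ell$ the group $I_v$ is cyclic, since $v$ is tame or infinite, and it is non-trivial for at most $d\omega(D)+d$ such places. For $v\mid\ell$ the restriction to $I_v$ is determined by the induced homomorphism $G_{F_v}\to P$. The number $c_v$ of homomorphisms $G_{F_v}\to P$ is finite, because the local field $F_v$ has only finitely many extensions of each degree. Our set therefore has at most
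\[|P|^{\rho+d\omega(D)+d}\prod_{v\mid\ell}c_v\]
elements, as required. The last assertion follows from \eqref{eq:omega}.
\end{proof}

\section{Malle's Upper Bound for Nilpotent Groups}\label{sec:Malle}

Let $a(G)$ be the minimum, over $1\neq g\in G$, of $n$ minus the number of orbits of $g$. The following bound was conjectured by Malle \cite{Mal} for all transitive groups. For nilpotent groups it is due to Kl\"uners and Malle \cite{KM} in the Galois case and to Alberts \cite{Alb} in general. The passage from Theorem \ref{thm:mult} is essentially that of \cite[Theorem 4.1]{KW}.

\begin{corollary}
Let $G\leq S_n$ be transitive and nilpotent. Then for every $\eps>0$
\[\sum_{D\leq X}a_D=O_{\eps,F,n}(X^{1/a(G)+\eps}).\]
\end{corollary}

\begin{proof}
Put $a:=a(G)$ and let $\idp$ be a prime ideal which ramifies in a $G$-extension $E/F$. A prime of $E$ above $\idp$ with ramification index $e$ and residue degree $f$ accounts for $f$ inertia orbits of length $e$. By Dedekind's theorem on the different, the exponent of $\idp$ in $\disc(E/F)$ is thus at least $\sum f(e-1)=\ind(\idp)\geq a$. So if $a_D\neq0$, then every prime factor of $D$ occurs with exponent at least $a$. With $z:=1/a+\eps/2$, the number of such $D\leq X$ is at most
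\[\sum_{D:\,a_D\neq0}(X/D)^z\leq X^z\prod_p\Bigl(1+\sum_{k\geq a}p^{-kz}\Bigr),\]
and the product converges because $az>1$. By Theorem \ref{thm:mult} each of these $D$ contributes $O_{\eps,F,n}(X^{\eps/2})$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Alb} B. Alberts, \emph{The weak form of Malle's conjecture and solvable groups}, Res. Number Theory \textbf{6} (2020), Paper No. 10.

\bibitem{BruSil} A. Brumer and J. H. Silverman, \emph{The number of elliptic curves over $\Q$ with conductor $N$}, Manuscripta Math. \textbf{91} (1996), 95--102.

\bibitem{Cor} G. Cornell, \emph{Relative genus theory and the class group of $l$-extensions}, Trans. Amer. Math. Soc. \textbf{277} (1983), 421--429.

\bibitem{Duk} W. Duke, \emph{Bounds for arithmetic multiplicities}, Proceedings of the International Congress of Mathematicians (Berlin, 1998), Doc. Math., Extra Vol. II (1998), 163--172.

\bibitem{Gras} G. Gras, \emph{The $p$-rank $\varepsilon$-conjecture on class groups is true for towers of $p$-extensions}, arXiv:2001.07500.

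\bibitem{HM} F. Hajir and C. Maire, \emph{On the invariant factors of class groups in towers of number fields}, arXiv:1511.09026.

\bibitem{KM} J. Kl\"uners and G. Malle, \emph{Counting nilpotent Galois extensions}, J. Reine Angew. Math. \textbf{572} (2004), 1--26.

\bibitem{KW} J. Kl\"uners and J. Wang, \emph{$\ell$-torsion bounds for the class group of number fields with an $\ell$-group as Galois group}, arXiv:2003.12161.

\bibitem{KP1} P. Koymans and C. Pagano, \emph{Higher genus theory}, arXiv:1909.13871.

\bibitem{KP2} P. Koymans and C. Pagano, \emph{A sharp upper bound for the $2$-torsion of class groups of multiquadratic fields}, arXiv:2009.08399.

\bibitem{Liu} Y. Liu, \emph{On the $p$-rank of class groups of $p$-extensions}, Int. Math. Res. Not. IMRN (2024), no. 6, 5274--5325; arXiv:2212.09888.

\bibitem{Mal} G. Malle, \emph{On the distribution of Galois groups}, J. Number Theory \textbf{92} (2002), 315--329.

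\bibitem{Rob} G. Robin, \emph{Estimation de la fonction de Tchebychef $\theta$ sur le $k$-i\`eme nombre premier et grandes valeurs de la fonction $\omega(n)$ nombre de diviseurs premiers de $n$}, Acta Arith. \textbf{42} (1983), 367--389.

\bibitem{Ros} M. Rosen, \emph{Class groups in cyclic $\ell$-extensions: comments on a paper by G. Cornell}, Proc. Amer. Math. Soc. \textbf{142} (2014), 21--28.

\end{thebibliography}
\end{document}
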